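\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\mathchardef\mhyphen="2D
\newcommand{\agree}{\ensuremath{\mathsf{agree}}}
\newcommand{\disagree}{\ensuremath{\mathsf{disagree}}}
\newcommand{\maxagree}{\ensuremath{\mathsf{max\mhyphen agree}}}
\newcommand{\mindisagree}{\ensuremath{\mathsf{min\mhyphen disagree}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}

\title{Correlation Clustering in Data Streams by Power Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahn, Cormode, Guha, McGregor and Wirth showed that, for correlation clustering
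with arbitrary weights, agreements can be maximized to within a factor
$0.7666(1-\epsilon)$ in one pass over a dynamic stream, using
$\tO(n\epsilon^{-2})$ space and $\tO(m+n\epsilon^{-10})$ time. Their proof
combines a streaming cut sparsifier, a matrix multiplicative-weights solver for
semidefinite programs, a separation oracle, and Swamy's rounding.

We give a short proof that uses none of these. The algorithm samples edges and
then repeatedly applies a power of a sparse matrix to a few random vectors,
correcting the matrix after each round. Its analysis follows the trace of one
matrix power. The ratio improves to $23/30-\epsilon$ and the time to
$\tO(m+n\epsilon^{-7})$. We also give a one-page proof, from classical
ingredients, of their companion theorem on minimizing disagreements.
\end{abstract}

\section{Introduction}

An instance of correlation clustering~\cite{BBC} is a graph $G$ on $n$ nodes
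whose edges have positive or negative weights $w_{ij}$. A partition $\C$ of the
nodes \emph{agrees} with a positive edge if it keeps the endpoints together, and
with a negative edge if it separates them. Let $\agree(G,\C)$ be the total
absolute weight of the agreeing edges and $\disagree(G,\C)$ that of the rest.
The optima over all partitions are $\maxagree(G)$ and $\mindisagree(G)$.

For arbitrary weights, Charikar, Guruswami and Wirth~\cite{CGW} approximated
\maxagree\ within $0.7664$ by rounding a semidefinite program (SDP).
Swamy~\cite{Swamy} obtained $0.7666$, and Garc\'ia-Soriano and
Miyauchi~\cite{GSM} recently reached $0.7818$ with a computer-assisted analysis.
For \mindisagree, linear programming gives an $O(\log n)$
approximation~\cite{CGW,DEFI}.

\paragraph{Weighted Clustering in Data Streams.}
The central contribution of Ahn, Cormode, Guha, McGregor and Wirth~\cite{ACGMW}
is to carry out these convex programming algorithms after a single pass and in
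small space. For \maxagree\ they sparsify the graph, design a separation oracle
for Steurer's SDP solver~\cite{Steurer}, and adapt Swamy's rounding to the nearly
feasible solution that results. For \mindisagree\ they develop a dual-primal
form of the multiplicative-weights method.

The closest later work that we know of is by Shinde, Narayanan and
Saunderson~\cite{SNS}. They apply a Frank--Wolfe method to the \maxagree\ SDP and
get ratio $0.766(1-\epsilon)$ with less memory. Their running time on an edge
set $E$ is $\tO(n^{2.5}|E|^{1.25}\epsilon^{-2.5})$, so they do not recover the
nearly linear bound of~\cite{ACGMW}.

\paragraph{Computational Model.}
We use the dynamic model of~\cite{ACGMW}. The stream has $m$ updates, each of
which inserts or deletes an edge and states its weight. Weights are integers of
magnitude at most $w_*=\poly(n)$. The negative edges form the set $E^-$, and
$W=\sum_{ij}|w_{ij}|$. Space bounds include post-processing, and $\tO$ hides
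factors polylogarithmic in $n/\epsilon$. We take $0<\epsilon\le1/2$. ``With high
probability'' means with probability $1-O(n^{-c})$, for any fixed integer
$c\ge1$.

\subsection{Our Results}

\paragraph{Max-Agree.}
Our main result is a new proof of \cite[Theorem~23]{ACGMW}, in the stronger form
shown in Table~\ref{tab} (Theorem~\ref{thm:max}). Since
$23/30=0.7666+1/15000$, a fixed $\epsilon$ already gives ratio $0.7666$ in
$\tO(n)$ space and $\tO(m+n)$ time.

\begin{table}[ht]
\centering
\caption{The two single-pass algorithms for \maxagree.}\label{tab}
\medskip
\begin{tabular}{|l|l|l|}
\hline
 & Ahn et al.~\cite{ACGMW} & This paper\\
\hline
Ratio & $0.7666(1-\epsilon)$ & $23/30-\epsilon$\\
Space & $\tO(n\epsilon^{-2})$ & $\tO(n\epsilon^{-2})$\\
Time & $\tO(m+n\epsilon^{-10})$ & $\tO(m+n\epsilon^{-7})$\\
\hline
Stored graph & two cut sparsifiers & a sample of the edges\\
Optimization & SDP solver, four-case oracle, binary search & one loop of power iterations\\
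Rounding & Swamy's theorem, after repairs & one convex function\\
\hline
\end{tabular}
\end{table}

\paragraph{Min-Disagree.}
We also reprove the other convex programming result, \cite[Theorem~19]{ACGMW}
(Theorem~\ref{thm:min}). Here we claim no new technique. Three classical
arguments, which we give in full, replace the dual-primal framework. We do not
revisit the results of~\cite{ACGMW} on unit or bounded weights, or its lower
bounds.

\subsection{Techniques and Roadmap}

Section~\ref{sec:sample} reduces the stream to a weighted sample. This is enough
because the optimum is at least $W/2$, so additive error is harmless.

Section~\ref{sec:max} rests on two observations. First, the rounding looks only
at the directions of the vectors, and it works at every angle. There are
therefore no constraints to enforce or repair. From \emph{any} vectors we can
write down a matrix that is orthogonal to their Gram matrix, and whose inner
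product with the optimal clustering is large when the vectors are poor
(Lemma~\ref{lem:update}). Second, suppose that the vectors are the rows of
$B^pR$ for a random sign matrix $R$, and that we add this matrix to $B$. By
orthogonality, $\tr B^{2p+1}$ barely grows in expectation
(Lemma~\ref{lem:power}). Persistently poor vectors would give $B$ a large
eigenvalue, so some round produces good ones. No matrix exponential has to be
approximated, and a variance bound replaces the Johnson--Lindenstrauss lemma.

Several ideas are borrowed. Accumulating sparse feedback matrices, scaling by
degrees, and sketching a function of the sum come from Arora and Kale~\cite{AK}
and Steurer~\cite{Steurer}, and they underlie~\cite{ACGMW} too. Polynomial
potentials are standard in online learning~\cite{CBL}, and a matrix version is
used for packing SDPs in~\cite{JLT}. Lee and Padmanabhan~\cite{LP} replace
diagonal constraints by degree-weighted penalties. That only the angles along
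edges matter is noted in~\cite{SNS}. Our rounding, like those
of~\cite{CGW,Swamy}, mixes two schemes, here both due to Goemans and
Williamson~\cite{GW95,GW04}.

The \maxagree\ proof imports only sparse recovery, a standard hash family with
its tail bound, H\"older's inequality for traces, and two Gaussian probabilities.
Section~\ref{sec:min} treats \mindisagree\ and can be read separately.

\section{Basic Data Structure: A Weighted Sample}\label{sec:sample}

That a nearly linear number of sampled constraints preserves the value of every
solution is folklore. To draw the sample quickly in the presence of deletions,
we use three standard facts.
\begin{enumerate}
\item[(a)] A linear sketch with $\tO(b)$ space and $\tO(1)$ update time recovers
a fixed $b$-sparse integer vector, of $\poly(n)$ dimension and entries, in
$\tO(b)$ time with high probability~\cite{GM,CF}.
\item[(b)] A random polynomial of degree less than $r$ over $\mathrm{GF}(2^L)$
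has $r$-wise independent uniform values. For $L=O(\log n)$ it can be evaluated
at $r$ points in $\tO(r)$ time~\cite[Chapter~10]{GG}.
\item[(c)] If $r\ge4$ is even and $X$ is a sum of $r$-wise independent variables
in $[0,1]$, then
$\Pr[|X-\E X|\ge a]\le8\big((r\,\E X+r^2)/a^2\big)^{r/2}$~\cite{BR}.
\end{enumerate}

\begin{lemma}\label{lem:sample}
For $0<\delta<1$, one pass, $\tO(n\delta^{-2})$ space and $\tO(m+n\delta^{-2})$
time suffice to find, with high probability, a graph $H$ with
$\tO(n\delta^{-2})$ edges such that $|\agree(H,\C)-\agree(G,\C)|\le\delta W$ for
every partition $\C$.
\end{lemma}

\begin{proof}
Let $r=2(n+c)\lceil\log_2n\rceil$, $N=\lceil4r/\delta^2\rceil$ and
$L=\lceil\log_2(n^2w_*)\rceil$. Let $h$ be an $r$-wise independent hash function
from node pairs to $\{0,\dots,2^L-1\}$, evaluated on batches of $r$ updates
using~(b). For $\tau=1,2,4,\dots,2^L$, the set
\[
S_\tau=\{e:(h(e)\bmod\tau)<|w_e|\}
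\]
contains each edge $e$ with probability $\min(1,|w_e|/\tau)$. During the pass,
maintain $W$ and, for each $\tau$, the sketch~(a) of the weights on $S_\tau$,
with $b=4N$.

If $W<2N$, recover all of $G$ from $S_1$. Otherwise choose $\tau$ so that
$\mu=W/\tau$ lies in $[N,2N)$. Let $H$ consist of the edges of $S_\tau$, with
weights $\sign(w_e)\max(|w_e|,\tau)$. The absolute weight of a fixed edge set
changes from $G$ to $H$ by $\tau(X-\E X)$, where $X$ counts its sampled edges
with $|w_e|<\tau$, and $\E X\le\mu$. By~(c), the change exceeds
$\delta W=\tau\delta\mu$ in magnitude with probability at most
\[
8\big(2r/(\delta^2\mu)\big)^{r/2}\le8\cdot2^{-r/2}\le8n^{-n-c}.
\]
Take a union bound over the agreeing sets of the at most $n^n$ partitions, and
the set of all edges. The last of these gives $|S_\tau|\le2W/\tau<4N$, so $H$
can be recovered.
\end{proof}

\section{Power Iteration in Small Space: \maxagree}\label{sec:max}

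The goal of this section is the main theorem.

\begin{theorem}\label{thm:max}
A single-pass algorithm using $\tO(n\epsilon^{-2})$ space and
$\tO(m+n\epsilon^{-7})$ time returns, with high probability, a partition $\C$
with $\agree(G,\C)\ge(23/30-\epsilon)\,\maxagree(G)$.
\end{theorem}

We work on the sample $H$. Discard its isolated nodes and scale its weights,
again written $w_{ij}$, so that $\sum_{ij\in H}|w_{ij}|=1$. Let $W^-$ be the
absolute weight of its negative edges, and let $\OPT=\maxagree(H)$. For unit
vectors $u=(u_i)$, put $\rho_{ij}=u_i\cdot u_j$ and $\rho^+=\max(\rho,0)$, and
define
\[
\val(u)=\sum_{w_{ij}>0}w_{ij}\,\rho_{ij}^+ +\sum_{w_{ij}<0}|w_{ij}|(1-\rho_{ij}^+)
=W^-+\sum_{ij\in H}w_{ij}\,\rho_{ij}^+ .
\]
We first find vectors with $\val(u)\ge\OPT-O(\delta)$ and then round them. We
write $A\circ X=\sum_{i,j}A_{ij}X_{ij}$, and $\|A\|$ for the spectral norm.

\subsection{From Vectors to an Update}

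Let $d_i=\frac12\sum_j|w_{ij}|$, so that $\sum_id_i=1$. The normalized adjacency
matrix $K_{ij}=|w_{ij}|/(2\sqrt{d_id_j})$ has norm at most $1$, because
\[
|x^TKx|\le\sum_{ij\in H}\frac{|w_{ij}|}{2}
\Big(\frac{x_i^2}{d_i}+\frac{x_j^2}{d_j}\Big)=\|x\|^2 .
\]
Hence $\Gamma=(K+5I)/6$ is entrywise nonnegative and $\|\Gamma\|\le1$. For the
analysis, fix an optimal partition. Let $X^*_{ij}=\sqrt{d_id_j}$ if $i$ and $j$
share a cluster (including $i=j$), and $X^*_{ij}=0$ otherwise. Then $X^*$ is
positive semidefinite with trace $1$.

Now take any nonzero matrix $Z$ with one row per node, and let
$X=ZZ^T/\tr(ZZ^T)$. Write the $i$th row of $Z/\sqrt{\tr(ZZ^T)}$ as
$\sqrt{d_i}\,\ell_iu_i$, where $\ell_i\ge0$ and $u_i$ is a unit vector (arbitrary
if the row is zero). We call $u$ the \emph{directions} of $Z$. Define
\[
a_{ij}=\begin{cases}0&\text{if $w_{ij}<0$ and $\rho_{ij}<0$,}\\
w_{ij}&\text{otherwise,}\end{cases}
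\qquad \sigma_i=\sign(\ell_i^2-1),
\]
and then
\[
M_{ij}=\frac{a_{ij}}{2\sqrt{d_id_j}}\quad(i\ne j),\qquad M_{ii}=-2\sigma_i,
\qquad A(Z)=\frac{M-(M\circ X)I}{6}.
\]
Informally, positive edges attract, negative edges repel while their angle is
acute, and the diagonal shrinks long rows and stretches short ones.

\begin{lemma}\label{lem:update}
The symmetric matrix $A=A(Z)$ satisfies
\[
\text{(i) } |A_{ij}|\le\Gamma_{ij}\text{ for all }i,j,\qquad
\text{(ii) } A\circ ZZ^T=0,\qquad
\text{(iii) } 6\,A\circ X^*\ge\OPT-\val(u).
\]
\end{lemma}

\begin{proof}
The entries of $M$ are bounded in magnitude by those of $K+2I$. So
$|M\circ X|\le\|M\|\le3$, which gives~(i). Part~(ii) holds since $\tr X=1$.

For~(iii), we have $6A\circ X^*=M\circ X^*-M\circ X$. The signed weights of the
edges inside optimal clusters sum to $\OPT-W^-$, and $a_{ij}\ge w_{ij}$.
Therefore
\[
M\circ X^*\ge\OPT-W^--2\sum_i\sigma_id_i .
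\]
The definition of $a_{ij}$ gives $a_{ij}\rho_{ij}\le w_{ij}\rho_{ij}^+$. As
$\ell_i\ell_j$ lies between $\ell_i^2$ and $\ell_j^2$, it follows that
\[
a_{ij}\rho_{ij}\ell_i\ell_j\le
w_{ij}\rho_{ij}^++|w_{ij}|\big(|\ell_i^2-1|+|\ell_j^2-1|\big).
\]
Sum over the edges and use $|\ell_i^2-1|=\sigma_i(\ell_i^2-1)$ to obtain
\[
M\circ X=\sum_{ij\in H}a_{ij}\rho_{ij}\ell_i\ell_j-2\sum_i\sigma_id_i\ell_i^2
\le\val(u)-W^--2\sum_i\sigma_id_i .
\]
Subtracting the two bounds proves~(iii).
\end{proof}

\subsection{The Iteration}

Let $1/\delta\ge6$ be an integer. Let $q=2p+1$ be the least odd integer that is
at least $(c+1)\delta^{-1}\ln n$, and set $T=q/\delta$ and $k=2/\delta^2$.

\begin{algorithm}[ht]
\caption{Finding the vectors.}\label{alg}
\begin{algorithmic}[1]
\STATE $B_0\leftarrow2T\cdot I$.
\FOR{$t=0,\dots,T-1$}
\STATE $Z_t\leftarrow B_t^{\,p}R_t$, where $R_t$ has $k$ columns of fresh
independent uniform signs.
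\STATE $B_{t+1}\leftarrow B_t+A(Z_t)$.
\ENDFOR
\STATE Among the directions $u^t$ of the matrices $Z_t$, return those with the
largest $\val(u^t)$.
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:update}(i), every update has norm at most $\|\Gamma\|\le1$.
Thus all eigenvalues of $B_0,\dots,B_T$ are at least $T$, and in particular
$Z_t\ne0$.

\begin{lemma}\label{lem:power}
With probability at least $1-n^{-c}$, Algorithm~\ref{alg} returns $u$ with
$\val(u)\ge\OPT-48\delta$.
\end{lemma}

\begin{proof}
Let $\Phi_t=\tr B_t^q$. Condition on $B=B_t$, and write $A=A(Z_t)$ and
$Y=B^{q-1}=B^{2p}$. The eigenvalue bound gives $\tr B^{q-j}\le\Phi_t/T^j$ for
$0\le j\le q$.

Expand $(B+A)^q$ into $2^q$ products. H\"older's inequality states that
$|\tr(C_1\cdots C_q)|\le\prod_i\|C_i\|_{s_i}$ for Schatten norms with
$\sum_i1/s_i=1$~\cite[Chapter~IV]{Bhatia}. Use exponent $\infty$ for each $A$
and $q-j$ for each $B$. A product with $j$ factors $A$ then has trace at most
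$\tr B^{q-j}$; for $j=q$ this is immediate from $\|A\|\le1$. Since
$q/T=\delta$,
\begin{equation}\label{eq:step}
\Phi_{t+1}\le\Phi_t+q\,A\circ Y+\Phi_t\sum_{j\ge2}\binom qjT^{-j}
\le(1+\delta^2)\Phi_t+q\,A\circ Y .
\end{equation}

To bound the last term, let $\hat Y=Z_tZ_t^T/k$. If $x$ and $y$ are rows $i$ and
$j$ of $B^p$, then $\hat Y_{ij}$ is the average of $k$ independent copies of
$(x\cdot g)(y\cdot g)$, where $g$ is a vector of random signs. This product has
mean $Y_{ij}$ and variance
$\sum_{a<b}(x_ay_b+x_by_a)^2\le2\|x\|^2\|y\|^2=2Y_{ii}Y_{jj}$. Hence
$\E|\hat Y_{ij}-Y_{ij}|\le\delta\sqrt{Y_{ii}Y_{jj}}$. Although $A$ depends on
$R_t$, it always satisfies $A\circ\hat Y=0$ and $|A_{ij}|\le\Gamma_{ij}$. So
\[
\E[A\circ Y]=\E[A\circ(Y-\hat Y)]
\le\delta\sum_{i,j}\Gamma_{ij}\sqrt{Y_{ii}Y_{jj}}
\le\delta\tr Y\le\delta\Phi_t/T .
\]
With~\eqref{eq:step}, this gives $\E[\Phi_{t+1}\mid B_t]\le(1+2\delta^2)\Phi_t$,
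and so $\E\Phi_T\le n(2T)^qe^{2\delta q}$.

By Markov's inequality, $\Phi_T\le(2Te^{3\delta})^q$ except with probability
$ne^{-\delta q}\le n^{-c}$. In that case
$\|B_T\|\le2Te^{3\delta}\le2T+8\delta T$, and Lemma~\ref{lem:update}(iii) yields
\[
\frac16\sum_{t<T}\big(\OPT-\val(u^t)\big)\le(B_T-B_0)\circ X^*
\le\|B_T\|-2T\le8\delta T .
\]
The best of the $T$ rounds is at least as good as the average.
\end{proof}

\subsection{Rounding the Vectors}

Draw independent standard Gaussian vectors $g_1,g_2,g_3$. Cut the plane into
three $120^\circ$ sectors at the origin, and cluster the nodes by the sector
that contains $(g_1\cdot u_i,\,g_2\cdot u_i)$. Then toss one coin, and with
probability $3/5$ split every cluster by the sign of $g_3\cdot u_i$.

Two unit vectors at angle $\theta\in[0,\pi]$ receive different signs with
probability $\theta/\pi$~\cite{GW95}. They land in the same sector with
probability
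\[
S(\theta)=\frac13+\frac{3}{4\pi^2}\big((\pi-\theta)^2-\varphi^2\big),
\qquad\varphi=\arccos\big(\tfrac12\cos\theta\big).
\]
This formula is from~\cite{GW04}; see~\cite[Section~5]{Newman} for a statement
in terms of real vectors. The two nodes therefore share a cluster with
probability $P(\theta)=S(\theta)\big(1-\frac{3\theta}{5\pi}\big)$.

\begin{lemma}\label{lem:round}
Let $\alpha=23/30$. For any unit vectors $u$, the partition $\C$ satisfies
$\E[\agree(H,\C)]\ge\alpha\val(u)$.
\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:round}
0\le P(\theta)-\alpha(\cos\theta)^+\le1-\alpha ,
\end{equation}
since the left inequality handles positive edges and the right one negative
edges. If $\theta\ge\pi/2$, then $\pi-\theta\le\pi/2\le\varphi$, so
$0\le P(\theta)\le\frac13\cdot\frac7{10}=1-\alpha$.

On $[0,\pi/2]$ we claim that $\psi(\theta)=P(\theta)-\alpha\cos\theta$ is
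convex. Write $\gamma=\cos\theta\in[0,1]$. We have
$\varphi'=\sin\theta/\sqrt{4-\gamma^2}\ge0$ and $\varphi\le\pi/2<\sqrt3$, so
\[
(\varphi')^2=\frac{1-\gamma^2}{4-\gamma^2}\le1-\gamma,\qquad
\varphi\varphi''=\frac{3\gamma\varphi}{(4-\gamma^2)^{3/2}}\le\gamma .
\]
Hence $S'=-\frac3{2\pi^2}(\pi-\theta+\varphi\varphi')\le0$ and
$S''=\frac3{2\pi^2}\big(1-(\varphi')^2-\varphi\varphi''\big)\ge0$. Thus $P$ is a
product of nonnegative decreasing convex functions, and is convex. So is
$-\cos\theta$, which proves the claim.

Since $\psi(0)=\psi(\pi/2)=1-\alpha$, convexity gives the upper bound
in~\eqref{eq:round}. For the lower bound we use one tangent. At $\theta=0.715$,
to four decimal places,
\[
\cos\theta=0.7551,\quad\sin\theta=0.6556,\quad\varphi=1.1837,\quad
S=0.6743,\quad S'=-0.4325,
\]
and $P=0.5822$, $P'=-0.5022$. At this point $\psi>0.003$ and $|\psi'|<0.001$, so
the tangent is positive throughout $[0,\pi/2]$.
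\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Set $\delta=1/\lceil102/\epsilon\rceil$. Compute $H$ by Lemma~\ref{lem:sample}
and run Algorithm~\ref{alg}. Round its output $O(\delta^{-1}\log n)$ times, and
keep the partition $\C$ that is best on $H$.

A random variable in $[0,1]$ is at least its mean minus $\delta$ with
probability at least $\delta$. Also $\OPT\ge1/2$, by using either one cluster or
all singletons. So Lemmas~\ref{lem:power} and~\ref{lem:round} give, with high
probability,
\[
\agree(H,\C)\ge\alpha(\OPT-48\delta)-\delta\ge(\alpha-98\delta)\,\OPT .
\]
Undo the scaling, and apply Lemma~\ref{lem:sample} to $\C$ and to an optimal
partition of $G$. Since $W\le2\,\maxagree(G)$,
\[
\agree(G,\C)\ge(\alpha-98\delta)\,\maxagree(G)-2\delta W
\ge(\alpha-\epsilon)\,\maxagree(G).
\]

Each $B_t$ is supported on the diagonal and the edges of $H$, so it has
$\tO(n\delta^{-2})$ nonzero entries. We store only $H$, the current $B_t$ and
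$Z_t$, and the best directions so far, for a total of $\tO(n\delta^{-2})$
numbers. The time after the pass is dominated by the $Tpk=\tO(\delta^{-5})$
matrix-vector products, which cost $\tO(n\delta^{-7})$ in all.
\end{proof}

\paragraph{Precision.}
Like~\cite{ACGMW}, we have described the algorithm over the reals.
Floating-point numbers with $b=O(\log(n/\delta))$ bits are enough. The error in
$B^pR$ is at most $2^{-b}\poly(n/\delta)\|B\|^p$, and $\|B\|^{2p}\le\tr Y$, so
the error in $\hat Y$ is negligible next to $\delta\tr Y$. Rounding errors in $A$
perturb Lemma~\ref{lem:update}, with $ZZ^T$ scaled to trace $1$, by
$2^{-b}\poly(n/\delta)$. Both are absorbed by reducing $\delta$ by a constant
factor.

\paragraph{Remark.}
Any efficient rounding that satisfies~\eqref{eq:round} can be substituted. The
Frieze--Jerrum mixture of~\cite{GSM} satisfies it with $\alpha=0.7818$ for
$\theta\le\pi/2$. It does so for obtuse angles as well, because its collision
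probability decreases with $\theta$ by Slepian's inequality. Their analysis thus
raises the ratio in Theorem~\ref{thm:max} to $0.7818-\epsilon$.

\section{Shortest Paths in Small Space: \mindisagree}\label{sec:min}

Let $\kappa=|E^-|$ and $\mathcal H_\kappa=1+\frac12+\dots+\frac1\kappa$. As
in~\cite{ACGMW}, the negative edges are stored. If they may be deleted, the space
bound refers to their peak number, or to a known bound on their final number
when the sketch~(a) is used.

\begin{theorem}\label{thm:min}
Let $s=n\epsilon^{-2}+\kappa$. A single-pass algorithm using $\tO(s)$ space,
$\tO(\epsilon^{-2})$ time per update and $\tO(s^2\epsilon^{-2})$ time afterwards
returns, with high probability, a $2(1+\epsilon)\mathcal H_\kappa$-approximation
for \mindisagree.
\end{theorem}

The corresponding theorem of~\cite{ACGMW} has ratio $3(1+\epsilon)\log\kappa$
and time $\tO(s^2\epsilon^{-3})$. We have $2\mathcal H_\kappa\le3\log_2\kappa$
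for $\kappa\ge2$. For every $\kappa$ we have
$2\mathcal H_\kappa\le3\ln(\kappa+1)$, which is the quantity in their proof.

Set $\delta=\epsilon/10$. Here, as in~\cite{ACGMW}, we do need a cut sparsifier.
Goel, Kapralov and Post~\cite{GKP} construct, with high probability, a weighted
subgraph that preserves all cuts within $1\pm\delta$. They use one dynamic pass,
$\tO(\delta^{-2})$ time per update, and $\tO(n\delta^{-2})$ space and decoding
time. Apply this to the positive edges, separately for each binary digit of the
weights, and add $E^-$ to obtain a graph $H$ with weights of magnitude between
$1$ and $\poly(n)$. The positive weight cut by a partition is half the sum of
the cuts of its clusters. Hence $\disagree(H,\C)=(1\pm\delta)\disagree(G,\C)$ for
all $\C$. Let $\OPT=\mindisagree(H)$.

We pass to multicut as in~\cite{DEFI}. Form a graph $J$ by replacing the $i$th
negative edge $uv$ with an edge of weight $|w_{uv}|$ from $u$ to a new node
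$s_i$, and put $t_i=v$. If a partition of $J$ separates every pair $s_i,t_i$ and
keeps $u$ with $v$, then it cuts $s_iu$. So its restriction to $H$ has
disagreement at most the weight that it cuts in $J$. Conversely, the
disagreements of an optimal partition of $H$ correspond to an edge set $E^*$ of
$J$ that has weight $\OPT$ and meets every $s_i$--$t_i$ path.

If no pair is connected in $J$, we return its components. Otherwise let
$\mu\ge2$ be its number of edges, so $\mu=\tO(s)$. The next lemma is the method
of Garg and K\"onemann~\cite{GK} with Fleischer's phases~\cite{Fleischer},
compared directly with $E^*$.

\begin{lemma}\label{lem:lengths}
In $\tO(s)$ space and $\tO(s^2\delta^{-2})$ time we can find edge lengths $y$
that put every pair $s_i,t_i$ at distance at least $1$ and have
$\sum_ew_ey_e\le\frac{(1+\delta)^2}{1-\delta}\OPT$.
\end{lemma}

\begin{proof}
Start with lengths $x_e=1/w_e$ and threshold $L=\min_ex_e$. Let
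$D=\sum_ew_ex_e$, which is initially $\mu$. As long as $D<\mu^{1/\delta}$, run
the following phase.
\begin{enumerate}
\item Record the candidate $x/L$, and then multiply $L$ by $1+\delta$.
\item For each $i$ in turn, while there is an $s_i$--$t_i$ path $Q$ shorter than
$L$, \emph{augment}: with $f=\min_{e\in Q}w_e$, multiply $x_e$ by
$1+\delta f/w_e$ for each $e\in Q$.
\end{enumerate}
Lengths only increase, so each candidate puts all pairs at distance at least
$1$. We keep the cheapest candidate. Let $\beta$ be its cost.

Throughout step~2 we have $L\le(1+\delta)D/\beta$, and an augmentation adds at
most $\delta fL$ to $D$. So if $F$ is the sum of all the values $f$, the final
$D$ satisfies
\[
(1-\delta)\ln D\le\ln(D/\mu)\le\delta(1+\delta)F/\beta .
\]
Every path $Q$ meets $E^*$. Hence, for some $e\in E^*$, the values $f$ of the
paths through $e$ sum to at least $w_eF/\OPT$. As $1+\delta z\ge(1+\delta)^z$ on
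$[0,1]$,
\[
\ln D\ge\ln(w_ex_e)\ge\ln(1+\delta)\frac{F}{\OPT}
\ge\frac{\delta F}{(1+\delta)\OPT}.
\]
The two inequalities give the bound on $\beta$.

At the start of a phase, $L\le\sum_ex_e\le D<\mu^{1/\delta}$, because some pair
is connected. So there are $\tO(\delta^{-2})$ phases. Each augmentation
multiplies some length $x_e<L$ by $1+\delta$, which can happen
$\tO(\delta^{-2})$ times per edge. In total we make
$\tO((\mu+\kappa)\delta^{-2})$ shortest-path computations, each in $\tO(s)$
time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Round $y$ by the method of C\u{a}linescu, Karloff and Rabani~\cite{CKR}. Choose
$r$ uniformly from $[0,1/2)$, and order the sources $s_i$ at random. Assign each
node to the first source within distance $r$, and let the unassigned nodes form
one more part. Every source is assigned, and nodes assigned to the same source
are at distance less than $1$. So all pairs are separated.

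Fix an edge $e$, and rank the sources by their distance to its nearer endpoint.
If $e$ is cut, the first source to reach an endpoint reaches only one of them.
For this to be the source of rank $j$, the radius must fall in an interval of
length at most $y_e$, and that source must precede the $j-1$ sources of lower
rank. This has probability at most $2y_e/j$. The expected weight cut is
therefore at most $2\mathcal H_\kappa\sum_ew_ey_e$.

By Markov's inequality, the best of $O(\delta^{-1}\log n)$ trials is within a
factor $1+\delta$ of this bound with high probability. Each trial takes $\kappa$
shortest-path computations. Including the sparsification error, the ratio is at
most
$2\mathcal H_\kappa(1+\delta)^4/(1-\delta)^2\le2(1+\epsilon)\mathcal H_\kappa$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACGMW} K.~J. Ahn, G.~Cormode, S.~Guha, A.~McGregor, and A.~Wirth.
Correlation clustering in data streams. arXiv:1812.02023, 2018. Preliminary
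version in ICML 2015.
\bibitem{AK} S.~Arora and S.~Kale. A combinatorial, primal-dual approach to
semidefinite programs. STOC 2007.
\bibitem{BBC} N.~Bansal, A.~Blum, and S.~Chawla. Correlation clustering.
\emph{Machine Learning} 56, 2004.
\bibitem{BR} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling.
FOCS 1994.
\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem{CKR} G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani. Approximation
algorithms for the 0-extension problem. SODA 2001.
\bibitem{CBL} N.~Cesa-Bianchi and G.~Lugosi. Potential-based algorithms in
on-line prediction and game theory. \emph{Machine Learning} 51, 2003.
\bibitem{CGW} M.~Charikar, V.~Guruswami, and A.~Wirth. Clustering with
qualitative information. \emph{J. Comput. Syst. Sci.} 71, 2005.
\bibitem{CF} G.~Cormode and D.~Firmani. A unifying framework for
$\ell_0$-sampling algorithms. \emph{Distributed and Parallel Databases} 32, 2014.
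\bibitem{DEFI} E.~Demaine, D.~Emanuel, A.~Fiat, and N.~Immorlica. Correlation
clustering in general weighted graphs. \emph{Theoret. Comput. Sci.} 361, 2006.
\bibitem{Fleischer} L.~Fleischer. Approximating fractional multicommodity flow
independent of the number of commodities. \emph{SIAM J. Discrete Math.} 13, 2000.
\bibitem{GSM} D.~Garc\'ia-Soriano and A.~Miyauchi. Hermite brings a laptop:
Analyzing Frieze--Jerrum rounding yields improved approximations for clustering
problems. arXiv:2609.35453, 2026.
\bibitem{GK} N.~Garg and J.~K\"onemann. Faster and simpler algorithms for
multicommodity flow and other fractional packing problems. \emph{SIAM J.
Comput.} 37, 2007.
\bibitem{GG} J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}.
Cambridge University Press, 3rd edition, 2013.
\bibitem{GKP} A.~Goel, M.~Kapralov, and I.~Post. Single pass sparsification in
the streaming model with edge deletions. arXiv:1203.4900, 2012.
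\bibitem{GW95} M.~Goemans and D.~Williamson. Improved approximation algorithms
for maximum cut and satisfiability problems using semidefinite programming.
\emph{J. ACM} 42, 1995.
\bibitem{GW04} M.~Goemans and D.~Williamson. Approximation algorithms for
Max-3-Cut and other problems via complex semidefinite programming.
\emph{J. Comput. Syst. Sci.} 68, 2004.
\bibitem{GM} M.~Goodrich and M.~Mitzenmacher. Invertible Bloom lookup tables.
Allerton 2011.
\bibitem{JLT} A.~Jambulapati, J.~Li, and K.~Tian. Robust sub-Gaussian principal
component analysis and width-independent Schatten packing. arXiv:2006.06980,
2020.
\bibitem{LP} Y.~T. Lee and S.~Padmanabhan. An $\tO(m/\varepsilon^{3.5})$-cost
algorithm for semidefinite programs with diagonal constraints.
arXiv:1903.01859, 2019.
\bibitem{Newman} A.~Newman. Complex semidefinite programming and Max-$k$-Cut.
arXiv:1812.10770, 2018.
\bibitem{SNS} N.~Shinde, V.~Narayanan, and J.~Saunderson. Memory-efficient
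approximation algorithms for Max-$k$-Cut and correlation clustering.
arXiv:2110.00779, 2021.
\bibitem{Steurer} D.~Steurer. Fast SDP algorithms for constraint satisfaction
problems. SODA 2010.
\bibitem{Swamy} C.~Swamy. Correlation clustering: Maximizing agreements via
semidefinite programming. SODA 2004.
\end{thebibliography}

\end{document}
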